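\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\xind}{x-ind}
\DeclareMathOperator{\stind}{st-ind}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bR}{\mathbf R}

\begin{document}

\title{The mapping index is a stable invariant up to a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping index of a free $G$-complex is estimated from below by cohomology theories and from above by the cross-index. We show that both kinds of estimate are close to the truth. If a $d$-dimensional complex has index $s$ in stable cohomotopy, then its mapping index is $O((s+1)\log d)$. This follows from a theorem on vector bundles: if the stable cohomotopy Euler class vanishes, then a sum of $O(\log d)$ copies of the bundle has a nowhere zero section. From above, a number of barycentric subdivisions depending only on $G$ and $d$ brings the cross-index within one of the mapping index. In neither result can the dependence on $d$ be removed. This answers questions of Bui and Daneshpajouh.
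\end{abstract}

\maketitle

\section{Introduction}

Hedetniemi's conjecture on the chromatic number of a product of graphs, refuted by Shitov~\cite{Shitov}, has a topological counterpart due to Matsushita~\cite{Mat} and Wrochna~\cite{Wro}. It concerns the following invariant. Let $G$ be a non-trivial finite group, and let $\K$ be a \emph{free $G$-complex}, that is, a simplicial complex with a simplicial action that is free on its realization. The \emph{mapping index} $\ind\K$ is the least $n$ for which $\K$ has a continuous $G$-map to the join $E_nG=G^{*(n+1)}$. The topological conjecture asks whether $\ind\K\times\mathcal L=\min\{\ind\K,\ind\mathcal L\}$.

Work on this question has replaced the mapping index by more tractable invariants. Daneshpajouh, Karasev and Volovikov~\cite{DKV} proved the equality for the homological index of $\Z/2$-complexes, which is a lower bound for $\ind$. They pointed out that $\ind$ itself involves higher obstructions and the homotopy groups of spheres. Bui and Daneshpajouh~\cite{BD} disproved the equality for all groups other than cyclic $p$-groups and generalized quaternion $2$-groups; see also~\cite{Dan}. Their tool was the cross-index, which is an upper bound for $\ind$, and they asked how good this bound is. In this paper we leave products aside and study how much such replacements lose.

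We begin with lower bounds. Ordinary cohomology can lose a lot. With the involution induced by multiplication by $i$, the space $\mathbb RP^{2m-1}$, $m\ge2$, has homological index $1$ and mapping index at least $m$~\cite{Stolz}. The strongest bound of cohomological type comes from stable cohomotopy. Write $Y^\diamond$ for the unreduced suspension of $Y$, with poles $0$ and $\infty$ and base point $\infty$.

\begin{definition}\footnote{Stable versions of the index go back to Conner and Floyd~\cite{CF}.}
The \emph{stable index} $\stind\K$ of a finite free $G$-complex is the least $s\ge0$ such that, for some $i$, the based $G$-map
\[
\K_+\wedge S^i\longrightarrow (E_sG)^\diamond\wedge S^i,\qquad x\wedge y\longmapsto 0\wedge y,
\]
is $G$-null-homotopic. Here $G$ acts trivially on $S^i$.
\end{definition}

It is classical that $\stind\K\le s$ implies $\ind\K\le s$ when $\dim\K\le 2s-1$; see~\cite{CJ,KW}. Outside this range, the best general upper bound known to us is the resulting one, about half of the dimension. Our main theorem replaces it by a logarithm. Put $c_G=\sum_H[G:H]$, where $H$ runs over the subgroups of prime order. Thus $c_G=1$ for $G=\Z/p$.

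\begin{theorem}\label{thm:main}
For every finite free $G$-complex $\K$ of dimension $d\ge2$,
\[
\stind\K\le\ind\K<c_G\,(\stind\K+4)\,\lceil\log_2d\rceil .
\]
\end{theorem}

So every Borsuk--Ulam theorem can be proved in stable cohomotopy, up to a logarithmic factor. The unstable homotopy groups of spheres account for no more than that factor. In each fixed dimension the stable index can be computed in polynomial time (Remark~\ref{rem:poly}), so Theorem~\ref{thm:main} also gives an approximation algorithm.

Theorem~\ref{thm:main} comes from a statement that involves no group. For a real vector bundle $\xi$, let $S^\xi$ be its fibrewise one-point compactification. The \emph{stable cohomotopy Euler class} $\gamma(\xi)$ is the fibrewise stable homotopy class of the map $S^0\to S^\xi$ given by the zero section. It vanishes if $\xi$ has a nowhere zero section.

\begin{theorem}\label{thm:bundle}
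Let $\xi$ be a real vector bundle of even rank $q\ge4$ over a finite complex $B$, with $\gamma(\xi)=0$. If $t\ge1$ and
\[
\dim B\le 2^t(tq-2)+1,
\]
then the Whitney sum $t\xi$ of $t$ copies of $\xi$ has a nowhere zero section.
\end{theorem}

The case $t=1$ is the classical theorem~\cite{CJ,KW}. The range grows exponentially in $t$ because each further copy of $\xi$ kills the obstruction in a whole layer of the Goodwillie tower. By a theorem of Arone and Mahowald~\cite{AM}, at a prime $p$ only the layers numbered by powers of $p$ are present.

We turn to upper bounds. Let $Q_nG$ be the poset $G\times\{0,\dots,n\}$ in which $(g,i)\prec(h,j)$ if and only if $i<j$. Its order complex is $E_nG$. The \emph{cross-index} $\xind P$ of a free $G$-poset $P$ is the least $n$ for which there is an order-preserving $G$-map $P\to Q_nG$~\cite{STZ,BD}. Write $\F(\K)$ for the face poset and $\sd$ for barycentric subdivision. The sequence $\xind\F(\sd^r\K)$ is non-increasing in $r$ and eventually equals $\ind\K$~\cite[Propositions 3 and 4]{BD}. Question~3 of~\cite{BD} asks how large $r$ must be. If an error of one is allowed, the size of $\K$ turns out to play no role.

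\begin{theorem}\label{thm:sub}
For every $G$ and $d$ there is an integer $r$ such that every finite free $G$-complex $\K$ of dimension at most $d$ satisfies
\[
\ind\K\le\xind\F(\sd^r\K)\le\ind\K+1 .
\]
\end{theorem}

In particular, in each fixed dimension a finite search narrows the mapping index down to two values, for every group. For $G=\Z/2$ this consequence was obtained by Vok\v r\'inek~\cite{Vok} by another method. The error term cannot be dropped, even for $d=2$ (Remark~\ref{rem:one}). Our last result says that the dimension must appear in both Theorem~\ref{thm:main} and Theorem~\ref{thm:sub}.

\begin{theorem}\label{thm:gap}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item[(a)] For every $N$ there is a finite free $G$-complex $\K$ with $\stind\K\le2$ and $\ind\K>N$.
\item[(b)] For all $r\ge0$ and $1\le m\le n$ there is a finite free $G$-complex $\K$ with $\ind\K=m$ and $\xind\F(\sd^r\K)=n$.
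\end{enumerate}
\end{theorem}

Part (b) answers Questions 1, 2 and 4 of~\cite{BD} in the affirmative. The best earlier result is due to Bui, Daneshpajouh and Karasev~\cite{BDK}, who found posets with mapping index $2k-1$ and cross-index $3k-1$. Part (a) gives no rate of growth, and we do not know whether the logarithm in Theorem~\ref{thm:main} is optimal.

Section~\ref{sec:stable} collects the properties of the stable index and of the Goodwillie tower that we need. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some open problems.

\section{Stable index: a cohomological analogue of the mapping index}\label{sec:stable}

We regard a fibration over $B$ as a homotopy coherent diagram of spaces indexed by $B$, and likewise for spectra. Homotopy functors can then be applied fibrewise, and the space of sections is the homotopy limit. We write $S(\xi)$ for the unit sphere bundle of $\xi$, so that $S(\xi)^\diamond=S^\xi$, and we put $Q=\Omega^\infty\Sigma^\infty$. A representation is called \emph{free} if the action on its unit sphere is free. We often use the standard fact that a free $G$-complex of dimension $n$ has a $G$-map to every $(n-1)$-connected $G$-space.

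\begin{proposition}\label{prop:basic}
Let $\K$ be a finite free $G$-complex and let $s=\stind\K$.
\begin{enumerate}
\item[(a)] We have $s\le\ind\K$.
\item[(b)] Let $h^*$ be a generalized cohomology theory. Every class in $h^*(BG)$ that vanishes on $E_sG/G$ vanishes on $\K/G$.
\item[(c)] Let $V$ be a free representation of a subgroup $H\le G$, of real dimension at least $s+1$. Then the bundle $\xi=\K\times_HV$ over $\K/H$ has $\gamma(\xi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Given a $G$-map $f:\K\to E_nG$, move the pole $0$ to $\infty$ along the meridian through $f(x)$. This is the required null-homotopy, with $i=0$.

(b) Consider the cofibre sequence $(E_sG)_+\to S^0\to(E_sG)^\diamond$. It shows that such a class comes from the reduced Borel cohomology of $(E_sG)^\diamond$. The composite $\K_+\to S^0\to(E_sG)^\diamond$ is null after suspension.

(c) The sphere $S(V)$ is $(s-1)$-connected, so there is an $H$-map $E_sG\to S(V)$. Hence $S^0\to S^V$ factors through $(E_sG)^\diamond$.
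\end{proof}

By (b), the stable index dominates the lower bound given by any cohomology theory, and in particular the homological index.

\begin{remark}\label{rem:poly}
Let $d=\dim\K$. By the Freudenthal theorem one may take $i=d+1$ in the definition of the stable index. The condition $\stind\K\le s$ then says that a given $G$-map $\K\times S^i\to(E_sG)^\diamond\wedge S^i$ extends over $\K\times D^{i+1}$. The target is $(s+i)$-connected, and its action can be made free by multiplying with a highly connected $E_MG$. This is an equivariant extension problem in the stable range. For fixed $G$ and $d$ it is solvable in polynomial time by~\cite{CKV}.
\end{remark}

We need the Goodwillie tower of the identity functor on \emph{unbased} spaces, since our sphere bundles do not yet have sections. The following facts are known.

\begin{proposition}\label{prop:tower}
There is a tower of homotopy functors $Y\to\cdots\to P_2Y\to P_1Y$ on finite unbased complexes with the following properties.
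\begin{enumerate}
\item[(a)] $P_1Y$ is the space of paths from $0$ to $\infty$ in $Q(Y^\diamond)$.
\item[(b)] For $k\ge2$, $P_kY$ is naturally the homotopy fibre of a natural map $P_{k-1}Y\to R_kY$, where $R_kY=\Omega^\infty\bR_kY$ and
\[
\bR_kY=\bigl(\Sigma\partial_k\wedge(\Sigma^{-1}\Sigma^\infty Y^\diamond)^{\wedge k}\bigr)_{h\mathfrak S_k}.
\]
Here $\partial_k$ is a spectrum with an action of the symmetric group $\mathfrak S_k$. Its underlying spectrum is a finite wedge of copies of $S^{1-k}$.
\item[(c)] For $n\ge2$, the map $S^n\to P_kS^n$ is $((k+1)(n-1)+1)$-connected.
\item[(d)] If $n$ is odd and $k$ is not a power of the prime $p$, then $\bR_kS^n$ is $p$-locally contractible.
\end{enumerate}
\end{proposition}

The tower is constructed in~\cite[\S1]{G3} by means of joins with finite sets. This uses no base point and gives (a). The homogeneous delooping $R_k$ is~\cite[Lemma 2.2]{G3}; for functors with values in unbased spaces see~\cite[Theorem 6.1.2.4]{HA}. A homogeneous functor on unbased spaces is determined by its restriction to based spaces~\cite[\S4]{G3}. On based spaces $\Sigma^{-1}\Sigma^\infty Y^\diamond\simeq\Sigma^\infty Y$, so the formula in (b) is the usual one, with $\partial_k$ computed by Johnson~\cite{Joh}. Part (c) is the convergence estimate for the identity functor~\cite{G2,G3}. Part (d) is the theorem of Arone and Mahowald~\cite{AM}.

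The next observation links the tower to the Euler class.

\begin{proposition}\label{prop:null}
Let $\xi$ and $\eta$ be vector bundles over $B$ with $\gamma(\xi)=0$. For every $k\ge2$, the inclusion $\eta\subset\eta\oplus\xi$ induces a null map of fibrewise spectra
\[
\bR_kS(\eta)\longrightarrow\bR_kS(\eta\oplus\xi).
\]
\end{proposition}

\begin{proof}
Let $W$ and $V$ be the fibres of $\eta$ and $\xi$ at a point, and let $a:S^0\to S^V$ be the inclusion of $\{0,\infty\}$. The map $S(W)^\diamond\to S(W\oplus V)^\diamond$ is $\mathrm{id}\wedge a:S^W\to S^W\wedge S^V$. So the map on $\bR_k$ is obtained by smashing with $a^{\wedge k}:S^0\to(S^V)^{\wedge k}$ and then taking homotopy orbits.

The map $a^{\wedge k}$ is the composite of $a$ with the diagonal $S^V\to(S^V)^{\wedge k}$. The diagonal is $\mathfrak S_k$-equivariant for the trivial action on $S^V$, and smashing with $S^V$ commutes with homotopy orbits. We obtain a factorization
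\[
\bR_kS(W)\xrightarrow{\ \mathrm{id}\wedge a\ }\bR_kS(W)\wedge S^V\longrightarrow\bR_kS(W\oplus V).
\]
It is natural under isometries of $W$ and $V$, so it holds fibrewise over $B$. The first map is then $\mathrm{id}\wedge\gamma(\xi)$, which is null.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

We prove Theorem~\ref{thm:bundle} first. The following lemma composes maps that vanish on the layers of a tower, in the manner of the ghost lemma~\cite{Chr}. The primes are treated separately, so that one copy of $\xi$ serves all of them at once.

\begin{lemma}\label{lem:climb}
Let $\xi$ be a vector bundle of even rank $q\ge4$ over $B$ with $\gamma(\xi)=0$. For every $t\ge1$, the fibration $P_{2^t-1}S(t\xi)\to B$ has a section.
\end{lemma}

\begin{proof}
Put $Y_j=S(j\xi)$. Its fibres are spheres of odd dimension $n=jq-1\ge3$, and we have inclusions $Y_1\subset Y_2\subset\cdots$. By Proposition~\ref{prop:tower}(a), a null-homotopy of $\gamma(\xi)$ is a section $\sigma_1$ of $P_1Y_1$. Let $\sigma_j$ be its image in $P_1Y_j$. Let $\Phi_{j,k}\to B$ be the homotopy pullback of $P_kY_j\to P_1Y_j$ along $\sigma_j$.

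Then $\Phi_{j,1}=B$. For $k\ge2$, Proposition~\ref{prop:tower}(b) gives fibrewise fibre sequences
\begin{equation}\label{eq:fib}
\Phi_{j,k}\longrightarrow\Phi_{j,k-1}\longrightarrow R_kY_j,
\end{equation}
and these are compatible with the maps from $j$ to $j+1$.

Let $k\ge2$. The spectrum $\bR_kS^n$ is of finite type and has no cells below dimension $kn-k+2\ge6$. By Proposition~\ref{prop:tower}(d) it is $p$-locally contractible for some prime $p$, so its homotopy groups are finite. By induction on $k$, the fibres of $\Phi_{j,k}$ are simply connected and have finite homotopy groups. Hence the natural map to the fibrewise product of the $p$-localizations,
\begin{equation}\label{eq:split}
\Phi_{j,k}\longrightarrow\prod_p(\Phi_{j,k})_{(p)},
\end{equation}
is an equivalence. Moreover, localization preserves the sequences~\eqref{eq:fib}. Proposition~\ref{prop:tower}(d) therefore gives
\begin{equation}\label{eq:skip}
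(\Phi_{j,k})_{(p)}\xrightarrow{\ \simeq\ }(\Phi_{j,k-1})_{(p)}\qquad\text{if $k$ is not a power of $p$.}
\end{equation}

Fix a prime $p$. We claim that $(\Phi_{j,p^j-1})_{(p)}$ has a section for every $j\ge1$. For $j=1$ this follows from $\Phi_{1,1}=B$ and~\eqref{eq:skip}.

Suppose that the claim holds for $j$, and put $k=p^j$. Let $\tau$ be a section of $(\Phi_{j,k-1})_{(p)}$, and let $\tau'$ be its image in $(\Phi_{j+1,k-1})_{(p)}$. The image of $\tau'$ in $(R_kY_{j+1})_{(p)}$ comes from a section of $(R_kY_j)_{(p)}$. By Proposition~\ref{prop:null} it is homotopic to the zero section. So $\tau'$ lifts to $(\Phi_{j+1,k})_{(p)}$. By~\eqref{eq:skip} it lifts further to $(\Phi_{j+1,pk-1})_{(p)}$. This proves the claim.

Since $p^t-1\ge2^t-1$, the fibration $(\Phi_{t,2^t-1})_{(p)}$ has a section for every $p$. By~\eqref{eq:split}, so does $\Phi_{t,2^t-1}$, and hence so does $P_{2^t-1}Y_t$.
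\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
By Proposition~\ref{prop:tower}(c), the map $S(t\xi)\to P_{2^t-1}S(t\xi)$ is $(2^t(tq-2)+1)$-connected on each fibre. The dimension of $B$ does not exceed this number. So the section from Lemma~\ref{lem:climb} lifts to $S(t\xi)$ up to homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Proposition~\ref{prop:basic}(a). Put $s=\stind\K$ and $t=\lceil\log_2d\rceil$. Let $q$ be the least even integer with $q\ge\max\{4,s+1\}$. Then $q\le s+4$ and $d\le2^t(tq-2)+1$.

For each subgroup $H$ of prime order, choose a free representation $V_H$ of real dimension $q$. Proposition~\ref{prop:basic}(c) and Theorem~\ref{thm:bundle} give an $H$-map $f_H:\K\to S(tV_H)$. Consider
\[
M=\prod_H\Map_H\bigl(G,S(tV_H)\bigr),
\]
where $G$ acts on each factor by $(g\varphi)(g')=\varphi(g'g)$. This is a closed smooth $G$-manifold of dimension $c_G(tq-1)$. The maps $x\mapsto(g\mapsto f_H(gx))$ define a $G$-map $\K\to M$.

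The action on $M$ is free. Otherwise some subgroup $H$ of prime order would fix a point. The $H$-component $\varphi$ of that point would satisfy $h\varphi(e)=\varphi(h)=\varphi(e)$ for all $h\in H$, which is impossible in $S(tV_H)$. Therefore
\[
\ind\K\le\dim M<c_G(s+4)t.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:sub} we place a space with finite homotopy groups between $E_nG$ and $E_{n+1}G$. The principle that such spaces give uniform bounds on maps appears in work of Ferry and Weinberger~\cite{FW}.

\begin{lemma}\label{lem:sandwich}
Let $n\ge1$ and $j\ge n+1$. There is an $(n-1)$-connected Kan complex $Z$ with a free $G$-action and finitely many simplices in each dimension, whose $j$-skeleton has a continuous $G$-map to $E_{n+1}G$.
\end{lemma}

\begin{proof}
Call a free $G$-simplicial set \emph{admissible} if it is an $(n-1)$-connected Kan complex with finitely many simplices in each dimension. Let $Z$ be admissible, let $A$ be a finite $G$-module, and let $u$ be an equivariant normalized $A$-valued cocycle on $Z$ of degree $\ell\ge n+1$. Define $Z[u]$ as follows. Its $i$-simplices are the pairs $(z,c)$, where $z\in Z_i$ and $c$ is a normalized $A$-valued $(\ell-1)$-cochain on $\Delta^i$ with $\delta c=z^*u$.

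The projection $Z[u]\to Z$ is an equivariant Kan fibration with fibre $K(A,\ell-1)$. Since $\ell-1\ge n$, the set $Z[u]$ is admissible. The cocycle $u$ pulls back to an equivariant coboundary on $Z[u]$.

We now use induction on $j$. For $j=n+1$, take the standard contractible simplicial set with $Z_i=G^{i+1}$. Suppose that $Z$ is admissible and that its $j$-skeleton maps to $E_{n+1}G$. The obstruction to a map on the $(j+1)$-skeleton is a class
\[
\kappa\in H_G^{j+1}(Z;\pi),\qquad\pi=\pi_j(E_{n+1}G);
\]
see~\cite[\S II.3]{tD}. The group $\pi$ is finitely generated, because $E_{n+1}G$ is finite and simply connected. Let $T$ be its torsion subgroup, and put $L=\pi/T$.

A Kan complex with finitely many simplices in each dimension has finite homotopy groups. So $Z$ is rationally acyclic by Serre's theorem, and $H_G^{j+1}(Z;L)$ is finite. The image $\bar\kappa$ of $\kappa$ in this group is therefore killed by some integer $m\ge1$. Thus $\bar\kappa$ is the Bockstein of a class $u\in H_G^j(Z;L/mL)$.

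On $Z[u]$ the class $\bar\kappa$ vanishes, so there $\kappa$ comes from a class $v\in H_G^{j+1}(Z[u];T)$. Hence $\kappa$ vanishes on the admissible set $Z[u][v]$. By naturality of the obstruction class, the $(j+1)$-skeleton of $Z[u][v]$ maps to $E_{n+1}G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The first inequality is in~\cite{BD}. Let $n=\ind\K$, so that $n\le d$. The cross-index does not increase under subdivision, so it suffices to find one $r$ for each value of $n$. If $n=0$, then $r=0$ works by~\cite[Proposition 1]{BD}.

Let $n\ge1$. Take $Z$ from Lemma~\ref{lem:sandwich} with $j=d+1$, and a $G$-map $h$ from its $j$-skeleton to $E_{n+1}G$. These do not depend on $\K$. Since $Z$ is $(n-1)$-connected, there are $G$-maps $\K\to E_nG\to|Z|$.

Order the vertices of each simplex of $\sd\K$ by inclusion. This makes $\sd\K$ a free $G$-simplicial set. As $Z$ is a Kan complex, the map $\K\to|Z|$ is $G$-homotopic to a simplicial $G$-map $\varphi:\sd\K\to Z$. Put $f=h\circ|\varphi|$. On each simplex of $\sd\K$, the map $f$ is one of the finitely many maps
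\[
h\circ z:\Delta^i\to E_{n+1}G,\qquad z\in Z_i,\quad i\le d .
\]

Let $\delta$ be a Lebesgue number for the cover of $E_{n+1}G$ by the open stars of its vertices. Choose $r\ge1$ so that each of the maps $h\circ z$ sends every simplex of $\sd^{r-1}\Delta^i$ to a set of diameter less than $\delta/2$. This choice does not depend on $\K$.

Now $f$ sends the closed star of each vertex of $\sd^r\K$ into the open star of some vertex of $E_{n+1}G$. The action is free, so these vertices can be chosen equivariantly. They define a simplicial $G$-map $\sd^r\K\to E_{n+1}G$. Sending each simplex to the largest vertex of its image gives an order-preserving $G$-map $\F(\sd^r\K)\to Q_{n+1}G$.
\end{proof}

\begin{remark}\label{rem:one}
The error term is needed for $d=2$. Take loops $\gamma_0,\dots,\gamma_k$ with three edges each. Glue in triangulated annuli that make $\gamma_{j+1}$ homotopic to $\gamma_j$ traversed twice. The result deformation retracts to $\gamma_0$. Let $\K$ be its principal $G$-covering in which $\gamma_0$ has monodromy $g\ne e$. Then $\ind\K=1$.

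Suppose that $\xind\F(\sd^r\K)\le1$. We get a simplicial $G$-map $\sd^{r+1}\K\to E_1G$. On the quotients, it sends $\gamma_0$ to an essential loop in the graph $E_1G/G$. The image of $\gamma_k$ is homotopic to the $2^k$-th power of that loop, so it has at least $2^k$ edges. It also has at most $3\cdot2^{r+1}$ edges. Hence $k\le r+2$, and no single $r$ gives equality for all $k$.
\end{remark}

The first part of Theorem~\ref{thm:gap} rests on the following consequence of Miller's theorem~\cite{Mil}, due to McGibbon~\cite{McG}. \emph{If $X$ is a connected infinite loop space with torsion fundamental group and $Z$ is a simply connected finite complex, then the space of based maps from $X$ to the $p$-completion $\widehat Z$ is weakly contractible.}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Consider the $G$-space $P_1(E_2G)$. Its underlying homotopy type is $Q(E_2G)$, a simply connected infinite loop space with finitely generated homotopy groups. So there is a $G$-map $X\to P_1(E_2G)$ that is a weak equivalence of underlying spaces, where $X$ is a free $G$-CW complex with finite skeleta $X^{(d)}$.

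By Proposition~\ref{prop:tower}(a) and compactness, every $X^{(d)}$ has stable index at most $2$. Each is $G$-homotopy equivalent to a finite free $G$-complex. Suppose, for a contradiction, that $\ind X^{(d)}\le N$ for all $d$.

Choose a subgroup $H$ of prime order $p$ and a free representation $V$ of $H$ with $\dim V\ge N+3$. Put $Z=S(V)$. Every $X^{(d)}$ has an $H$-map to $Z$. Let $Z_i$ be the $i$-th Postnikov section of the $i$-th stage of the mod $p$ Bousfield--Kan tower of $Z$~\cite{BK}. These spaces form a tower of $H$-spaces under $Z$ with homotopy limit $\widehat Z$. Each is simply connected, and its homotopy groups are finite and vanish above degree $i$.

The composite $X^{(i+1)}\to Z\to Z_i$ extends equivariantly over $X$. So the set of $H$-homotopy classes of maps $X\to Z_i$ is non-empty. It is finite by obstruction theory. An inverse limit of non-empty finite sets is non-empty, and hence there is an $H$-map $X\to\widehat Z$.

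This map gives a homotopy fixed point of $H$ on $\Map(X,\widehat Z)$. The inclusion of the constant maps $\widehat Z\to\Map(X,\widehat Z)$ is equivariant, and it is a weak equivalence by McGibbon's theorem. So $\widehat Z$ has a homotopy fixed point, that is, $\widehat Z_{hH}\to BH$ has a section. Then $H^*(BH;\mathbb F_p)$ injects into
\[
H^*(\widehat Z_{hH};\mathbb F_p)\cong H^*(Z/H;\mathbb F_p).
\]
This is impossible, because $Z/H$ is finite-dimensional.
\end{proof}

For the second part we begin with a statement about posets. Let $\Ch(P)$ be the poset of finite non-empty chains of $P$. Let $A=\Z\times\N$, with $(a,i)\prec(b,j)$ if and only if $i<j$. The group $\Z$ acts on $A$ by translating the first coordinate. Fix $g\in G\setminus\{e\}$. A map $f$ from a $\Z$-poset to $Q_nG$ is called \emph{twisted} if it preserves order and satisfies $f(x+1)=gf(x)$.

\begin{lemma}\label{lem:ramsey}
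For all $r,n\ge0$, there is no twisted map $\Ch^r(A)\to Q_nG$.
\end{lemma}

\begin{proof}
Let $r=0$. A twisted map would satisfy both $f(0,i)\preceq f(0,i+1)$ and $f(0,i)\preceq gf(0,i+1)$. This forces the second coordinate of $f(0,i)$ to increase strictly with $i$, which is impossible.

For the induction, fix a non-principal ultrafilter $\mathfrak u$ on $\N$. Let $I=\{i_1<\dots<i_k\}$ be a finite set of integers. Let $\varphi(\lambda)\in Q_nG$ be defined for all increasing maps $\lambda:I\to\N$ whose gaps exceed some constant. Put
\[
\lim_\lambda\varphi(\lambda)=\lim_{\lambda(i_1)\to\mathfrak u}\cdots\lim_{\lambda(i_k)\to\mathfrak u}\varphi(\lambda).
\]
Since $Q_nG$ is finite, this limit exists, preserves order relations and commutes with the action of $G$. It does not change if we add to $I$ elements on which $\varphi$ does not depend, or if we relabel $I$ by an increasing bijection.

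Let $\mathcal S$ be the poset of finite non-empty subsets of $\Z$, with the translation action. Suppose that $f:\Ch^{r+1}(A)\to Q_nG$ is twisted. We construct twisted maps first on $\Ch^r(\mathcal S)$ and then on $\Ch^r(A)$.

An element $x\in\Ch^r(\mathcal S)$ involves only subsets of some finite set $I\subset\Z$. An increasing map $\lambda:I\to\N$ sends each non-empty $J\subseteq I$ to the chain $\{(a,\lambda(a)):a\in J\}\in\Ch(A)$. This assignment preserves order, so it sends $x$ to an element $\lambda_*x\in\Ch^{r+1}(A)$. Put
\[
f'(x)=\lim_\lambda f(\lambda_*x).
\]
This value does not depend on $I$. Using a common $I$ for two comparable elements shows that $f'$ preserves order. Translating $I$ shows that $f'(x+1)=gf'(x)$.

An element $y\in\Ch^r(A)$ involves only a finite set $C\subset A$. Let $I\subset\N$ contain the second coordinates of the elements of $C$. If $\lambda:I\to\N$ is increasing with sufficiently large gaps, then
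\[
(a,i)\longmapsto\{a-\lambda(i),\dots,a+\lambda(i)\}
\]
is an order-preserving map $C\to\mathcal S$. It sends $y$ to an element $\lambda_\#y\in\Ch^r(\mathcal S)$, and $\lambda_\#(y+1)=\lambda_\#y+1$. As before, $f''(y)=\lim_\lambda f'(\lambda_\#y)$ is well defined and twisted. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Let $\mathcal U$ be the order complex of $\Ch(A)$. A chain in $A$ has at most one element with a given second coordinate. Hence distinct translates of a vertex of $\mathcal U$ are not adjacent and have no common neighbour. It follows that
\[
\mathcal W=(G\times\mathcal U)\big/\bigl((h,u+1)\sim(hg,u)\bigr)
\]
is a free $G$-complex. The first coordinate of $A$ extends affinely to a $\Z$-map $\mathcal U\to\mathbb R$. So $\mathcal W$ maps equivariantly to the one-dimensional free $G$-space $G\times_\Z\mathbb R$, and every invariant subcomplex of $\mathcal W$ has mapping index at most $1$.

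An order-preserving $G$-map $\F(\sd^r\mathcal W)\to Q_{n-1}G$ would pull back to a twisted map on $\F(\sd^r\mathcal U)=\Ch^{r+2}(A)$. Lemma~\ref{lem:ramsey} rules this out. Since $Q_{n-1}G$ is finite, compactness gives a finite invariant subcomplex $\mathcal L\subset\mathcal W$ with $\xind\F(\sd^r\mathcal L)\ge n$.

Removing an orbit $G\sigma$ of maximal simplices from $\mathcal L$ lowers this cross-index by at most one. Indeed, a map to $Q_kG$ on what remains extends to a map to $Q_{k+1}G$: send every simplex of $\sd^r\mathcal L$ whose interior lies in the interior of $h\sigma$ to $(h,k+1)$. After removing orbits one at a time, we may assume that $\xind\F(\sd^r\mathcal L)=n$.

Finally, $\xind\F(\sd^rE_mG)=\ind E_mG=m$. So the disjoint union $\K=\mathcal L\sqcup E_mG$ has the required properties.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:gap}(a) show that the largest mapping index of a $d$-dimensional complex of stable index $2$ is unbounded and is $O(\log d)$. The proof of the lower bound uses compactness and gives no estimate.

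\begin{question}
Are there free $\Z/2$-complexes of dimension $d$ with bounded stable index and mapping index at least $c\log d$, for some $c>0$ and all large $d$?
\end{question}

In the same way, the number of subdivisions in Theorem~\ref{thm:sub} is finite for each $d$, and it is unbounded by Theorem~\ref{thm:gap}(b).

\begin{question}
How fast does the least such $r$ grow with $d$?
\end{question}

Our last question returns to products. By Theorem~\ref{thm:main}, a positive answer would bound $\min\{\ind\K,\ind\mathcal L\}$ by a function of $\ind\K\times\mathcal L$ times the logarithm of the dimension.

\begin{question}
For $G=\Z/p$, is $\min\{\stind\K,\stind\mathcal L\}$ bounded by a function of $\stind\K\times\mathcal L$?
\end{question}

\end{document}
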